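\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\bV}{\boldsymbol{\mathcal{V}}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\Sobl}{W_{\mathrm{loc}}}
\newcommand{\df}{\coloneqq}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
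\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Estimates independent of the coupling]
{On spectral estimates for weakly-coupled cooperative elliptic systems
which are independent of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly elliptic cooperative systems of $N$ equations with bounded drift
and a potential bounded from above, and prove estimates whose constants do not depend
on the coupling matrix. In the absence of drift, and with the potential normalized to
be nonpositive, the results read as follows. In every open set the generalized
principal eigenvalue is comparable, within a factor $CN$, to the reciprocal of the
best constant in the maximum principle. The operator is sectorial in the supremum norm
with constant $CN$, which extends the Dmitriev--Dynkin theorem from rate matrices to
elliptic systems. The order $N$ is optimal in both statements. For zero potential the
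$n$-th Dirichlet eigenvalue is comparable to $n^{2/d}$. H\"older continuity of
solutions, and exponential ergodicity under a Lyapunov condition, hold uniformly
modulo $N$ modes. We also obtain a local criterion for strict monotonicity of the
principal eigenvalue and for its agreement with the risk-sensitive value.
\end{abstract}

\maketitle

\section{Introduction}

A weakly-coupled cooperative elliptic system describes a diffusion whose coefficients
are selected by a chain with finitely many states \cite{YZ10}. In many models the rates
of this chain are large or unbounded, or vary on a fine spatial scale. The basic
Harnack estimates for such systems are due to Chen and Zhao \cite{CZ97}, Arapostathis,
Ghosh and Marcus \cite{AGM99}, Busca and Sirakov \cite{BS04}, and Sirakov \cite{Sir09}.
They involve the supremum of the coupling coefficients, and this cannot be avoided
(see Example~\ref{Ex3}). Hilbert space methods are of little help here, since the
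system is not self-adjoint and a rate matrix need not be dissipative for the
Euclidean norm.

Our starting point is the work of Arapostathis, Biswas and Pradhan \cite{ABP}, in which
the coupling is only locally bounded. They characterize the monotonicity of the
generalized principal eigenvalue $\lambda^*$ with respect to the potential $\bm c$
through the stability of the twisted operator. Their motivation, which goes back to
\cite{ABS19}, is to decide when $\lambda^*$ determines the risk-sensitive value
\begin{equation*}
\mathcal E(x,k)\,\df\,\limsup_{t\to\infty}\,\frac1t\,
\log\mathbb E_{x,k}\Bigl[\E^{\int_0^t\bm c(X_s,S_s)\,\D s}\Bigr]
\end{equation*}
of the switching diffusion $(X,S)$. They leave aside two related matters. One is the
link between $\lambda^*$ and the maximum principle in unbounded domains, studied for a
single equation by Berestycki and Rossi \cite{BR15}. The other is exponential ergodicity.

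A quantitative treatment of these problems calls for estimates that do not depend on
the size of the coupling. In this article we show that such estimates exist. If the
diffusion is uniformly elliptic and the drift is bounded, then the principal eigenvalue,
the resolvent, the higher eigenvalues and the local behavior of solutions all obey
bounds in which the coupling enters only through the number of equations. No symmetry,
irreducibility, regularity or growth condition is placed on it.

\subsection{The model and main results}

Let $\cS=\{1,\dots,N\}$. For $\bm u=(u_k)_{k\in\cS}$, viewed as a function on
$\Rd\times\cS$, we set
\begin{equation*}
(\bA\bm u)_k\,=\,\Tr\bigl(a_k\nabla^2u_k\bigr)+b_k\cdot\nabla u_k
+\sum_{j\ne k}m_{kj}\,(u_j-u_k)+c_ku_k\,,\qquad k\in\cS\,,
\end{equation*}
and we let $\bm M$ be the rate matrix with off-diagonal entries $m_{kj}$.
The following is in force throughout.

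\begin{assumption}\label{A1}
The matrices $a_k$ are symmetric and continuous on $\Rd$, and $b_k$, $c_k$, $m_{kj}$
are Borel measurable and locally bounded. For some $\Lambda\ge1$ and $\beta\ge0$,
\begin{equation*}
\Lambda^{-1}I\le a_k\le\Lambda I\,,\qquad |b_k|\le\beta\,,\qquad
c_k\le0\,,\qquad m_{kj}\ge0\quad(j\ne k)\,.
\end{equation*}
\end{assumption}

A potential which is bounded from above is covered by subtracting a constant.
Continuity and local boundedness serve only to provide strong solutions, and enter none
of the estimates. We put
\begin{equation*}
C_0\,\df\,32\,(d\Lambda+3)^2\,(12\Lambda^2)^d\,.
\end{equation*}

For an open set $D\subset\Rd$ we define, following \cite{BNV94,BR15},
\begin{align*}
\lambda^*(D)&\,\df\,\sup\bigl\{\lambda\colon\exists\,\bPhi\in\Sobl^{2,d}(D\times\cS),\
\bPhi>0,\ \bA\bPhi+\lambda\bPhi\le0\bigr\}\,,\\
\lambda''(D)&\,\df\,\sup\bigl\{\lambda\colon\exists\,\bPhi\in\Sobl^{2,d}(D\times\cS),\
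\inf\bPhi>0,\ \bA\bPhi+\lambda\bPhi\le0\bigr\}\,,
\end{align*}
and we omit $D$ when $D=\Rd$. For a smooth open set $D'\Subset D$, let $\bm w_{D'}$
solve $\bA\bm w_{D'}=-1$ in $D'$ with zero boundary values. As $D'$ increases to $D$,
these functions increase to the \emph{torsion function} $\bm w_D$, which is the mean
lifetime of the process killed at rate $-\bm c$ and on leaving $D$. We let
$T(D)\df\sup\bm w_D\in(0,\infty]$.

The eigenvalue $\lambda^*$ is approximated by Dirichlet eigenvalues of bounded domains.
The maximum principle, on the other hand, is tied to $\lambda''$ and $T$, and the two
eigenvalues may differ \cite{BR15,MT25}. Our first result bounds the discrepancy.

\begin{theorem}\label{T1}
For every open set $D\subset\Rd$ and every $r>0$,
\begin{equation}\label{ET1}
\frac1{T(D)}\,\le\,\lambda''(D)\,\le\,\lambda^*(D)\,\le\,
\inf_{x\in D}\lambda^*\bigl(D\cap B_r(x)\bigr)\,\le\,
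C_0N\Bigl(\frac1{T(D)}+\beta^2+\frac1{r^2}\Bigr)\,.
\end{equation}
Moreover, suppose that $\lambda^*(D)>C_0N\beta^2$. If $\bm u\in\Sobl^{2,d}(D\times\cS)$
is bounded from above, $\limsup\bm u\le0$ at every point of $\partial D$, and
$\bA\bm u\ge-K$ for a constant $K\ge0$, then
\begin{equation}\label{ET1B}
\bm u\,\le\,\frac{C_0N}{\lambda^*(D)-C_0N\beta^2}\,K\quad\text{in }D\times\cS\,.
\end{equation}
\end{theorem}

Thus, without drift, $\lambda^*(D)>0$ if and only if the mean lifetime is bounded.
A drift term is needed in \eqref{ET1}, since $u''+\beta u'$ on $\mathbb R$ has
$\lambda^*=\beta^2/4$ and $\lambda''=0$.

\begin{remark}\label{R1}
Under Assumption~\ref{A1} the process $(X,S)$ generated by $\bA-\bm c$ is well defined
and does not explode. The It\^o--Krylov formula, applied to the functions in the
definition of $\lambda''$, gives $\mathcal E\le-\lambda''$. If $\bm M$ is irreducible
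in the sense of \cite[Definition~1.1]{ABP}, the same formula applied to the Dirichlet
principal eigenfunctions of large balls, together with \cite[Lemma~2.3]{ABP}, gives
$\mathcal E\ge-\lambda^*$. In this case Theorem~\ref{T1} shows that
\begin{equation*}
-\lambda^*\,\le\,\mathcal E(x,k)\,\le\,-\frac{\lambda^*}{C_0N}+\beta^2\,.
\end{equation*}
\end{remark}

The order $N$ cannot be improved, either in Theorem~\ref{T1} or in Remark~\ref{R1}.

\begin{example}\label{Ex1}
Let $d=1$, $N\ge8$, and identify $\cS$ with $\mathbb Z/N\mathbb Z$. Let $\eta\ge0$ be
smooth and $1$-periodic, with $\eta=0$ on $[-\frac38,\frac38]$ and $\int_0^1\eta=N$. Put
\begin{equation*}
G(x)=\int_0^x\eta\,,\qquad g(x)=G(x)-G\bigl(x-\tfrac1N\bigr)\,,\qquad
V=\eta^2+|\eta'|+N(\E^{g}-1)\,.
\end{equation*}
Then $V\ge0$ is $1$-periodic and vanishes on $Z=[-\frac14,\frac14]+\mathbb Z$. Consider
\begin{equation*}
(\bA\bm u)_k\,=\,u_k''+N(u_{k+1}-u_k)-V\bigl(x-\tfrac kN\bigr)u_k\,.
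\end{equation*}
The function $\Phi_k(x)=\exp\bigl(-k-G(x-\frac kN)\bigr)$ is $N$-periodic in $k$, and
\begin{equation*}
(\bA\bPhi)_k\,\le\,-N(1-\E^{-1})\,\E^{g(x-k/N)}\,\Phi_k\,.
\end{equation*}
Hence $\lambda^*\ge N/2$. Next let $f=\cos^2(2\pi x)$ on $Z$ and $f=0$ elsewhere.
Then $f\in C^{1,1}$ and $|f''|\le8\pi^2$, while on $Z$ we have $f''=8\pi^2(1-2f)$ and
$|f'|\le4\pi\sqrt f\le4\pi^2+f$. By Taylor's formula,
\begin{equation*}
f''+N\bigl(f(\cdot-\tfrac1N)-f\bigr)\,\ge\,f''-|f'|-4\pi^2\,\ge\,-160f\quad\text{on }Z\,.
\end{equation*}
Off $Z$ the left-hand side is nonnegative. So $f_k(x)=f(x-\frac kN)$ is a bounded
function with $\bA\bm f\ge-160\bm f$. The It\^o--Krylov formula gives
$\mathcal E\ge-160$ wherever $\bm f>0$, and therefore $\lambda''\le160$.
\end{example}

As in \cite{ABP}, we call $\lambda^*$ \emph{strictly monotone at $\bm c$} if it
increases when some bounded $\bm h\ge0$ vanishing at infinity is subtracted from
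$\bm c$. Theorem~\ref{T1} yields a criterion in terms of balls of a fixed size.

\begin{theorem}\label{T2}
Suppose that for some $r>0$
\begin{equation*}
\liminf_{|x|\to\infty}\,\lambda^*\bigl(B_r(x)\bigr)\,>\,
C_0N\bigl(\lambda^*+\beta^2+r^{-2}\bigr)\,,
\end{equation*}
as is the case if $\lambda^*(B_1(x))\to\infty$. Then $\lambda^*$ is strictly monotone
at $\bm c$, and $\lambda''=\lambda^*$. If in addition $\bm M$ is irreducible, then
$\mathcal E\equiv-\lambda^*$.
\end{theorem}

In the irreducible case it then follows from \cite[Theorems~1.5 and~1.6]{ABP} that
$\lambda^*$ is simple and that the twisted operator is exponentially stable.

We turn to the rest of the spectrum. By a theorem of Dmitriev and Dynkin \cite{DD46},
every eigenvalue $-\lambda$ of an $N\times N$ rate matrix, $N\ge2$, satisfies
$|\im\lambda|\le\cot(\pi/N)\re\lambda$, whatever the rates. The next theorem extends
this to elliptic systems, at the level of the resolvent. For a bounded smooth $D$ we
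write $P^D_t$ for the semigroup generated by $\bA$ with zero boundary values
(see Appendix~\ref{App}).

\begin{theorem}\label{T3}
Let $D\subset\Rd$ be open, and let
$\bm U\in\Sobl^{2,d}(D\times\cS)\cap C(\bar D\times\cS)$ be complex valued, bounded,
and zero on $\partial D\times\cS$. Then
\begin{equation}\label{ET3}
|\zeta|\,\norm{\bm U}_\infty\,\le\,
C_0N\bigl(\norm{\zeta\bm U-\bA\bm U}_\infty+\beta^2\norm{\bm U}_\infty\bigr)
\qquad\text{whenever }\re\zeta\ge0\,.
\end{equation}
In particular, the following hold.
\begin{itemize}
\item[(a)] If $\bA\bm U=-\lambda\bm U$ and $\bm U\ne0$, then
$|\im\lambda|\le C_0N(|\re\lambda|+\beta^2)$.
\item[(b)] If $\beta=0$ and $D$ is bounded and smooth, then
$\norm{\bA P^D_t\bm f}_\infty\le2(C_0N)^2t^{-1}\norm{\bm f}_\infty$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{example}\label{Ex2}
Let $(\bA\bm u)_k=\Delta u_k+m(u_{k+1}-u_k)$, $k\in\mathbb Z/N\mathbb Z$, in a ball
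where the Laplacian has first Dirichlet eigenvalue $\mu$. Then
$\lambda=\mu+m(1-\E^{2\pi i/N})$ is an eigenvalue of $-\bA$, and
$|\im\lambda|/\re\lambda\to\cot(\pi/N)$ as $m\to\infty$. So the order $N$ in
\eqref{ET3} and in (a) is optimal.
\end{example}

The size of the eigenvalues is also controlled, uniformly in their index.

\begin{theorem}\label{T4}
Let $D$ be bounded and smooth. Let $\lambda_1,\lambda_2,\dots$ be the Dirichlet
eigenvalues of $-\bA$, repeated according to algebraic multiplicity and ordered by
their real parts.
\begin{itemize}
\item[(a)] There is $C_1=C_1(d,\Lambda)$ such that
\begin{equation}\label{ET4}
\sum_n\E^{-t\re\lambda_n}\,\le\,C_1N|D|\,t^{-d/2}\qquad\text{if }t>0\text{ and }\beta^2t\le1\,.
\end{equation}
Consequently $\re\lambda_n\ge\bigl(n/(\E C_1N|D|)\bigr)^{2/d}-\beta^2$.
\item[(b)] If $\bm c\ge-\beta^2$, then there are infinitely many eigenvalues, and
$|\lambda_n|\le C_2\,n^{2/d}$ for all $n$, where $C_2=C_2(d,\Lambda,\beta,N,D)$.
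\end{itemize}
\end{theorem}

Uncoupled equations show that the factor $N$ in \eqref{ET4} is optimal.
We come to regularity. Here the literal analogue of the scalar theory is false.

\begin{example}\label{Ex3}
Let $v\colon\Rd\to(0,1)$ be any smooth function. Take $N=3$, $a_k=I$, $b_k=0$, $c_k=0$,
$m_{21}=(\Delta v)^-/(1-v)$, $m_{23}=(\Delta v)^+/v$, and all other rates zero. Then
$\bm u=(1,v,0)$ solves $\bA\bm u=0$. Thus bounded solutions have no modulus of
continuity which is independent of $\bm M$.
\end{example}

The theorem of Krylov and Safonov \cite{KS80} says that on a small ball every solution
of a scalar equation is close to the one-dimensional space of constants. In this form
it does extend to arbitrary couplings.

\begin{theorem}\label{T5}
There are $\alpha,C>0$, depending only on $d$, $\Lambda$ and $N$, such that the
following hold.
\begin{itemize}
\item[(a)] Let $0<r<R$ and $\beta R\le1$. There exist $n\in\{0,\dots,N\}$, points
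$z_1,\dots,z_n\in B_r\times\cS$, and solutions $\bm\phi^1,\dots,\bm\phi^n$ of
$\bA\bm\phi=0$ in $B_R$ with $|\bm\phi^l|\le2$ on $B_r\times\cS$, such that every
bounded solution of $\bA\bm u=0$ in $B_R$ satisfies
\begin{equation*}
\sup_{B_r\times\cS}\,\Bigl|\bm u-\sum_{l=1}^n\bm u(z_l)\,\bm\phi^l\Bigr|
\,\le\,C\Bigl(\frac rR\Bigr)^{\alpha}\sup_{B_R\times\cS}|\bm u|\,.
\end{equation*}
\item[(b)] If $\beta=0$, the solutions of $\bA\bm u=0$ in $\Rd$ with
$\bm u=o(|x|^\alpha)$ at infinity form a space of dimension at most $N$.
\end{itemize}
\end{theorem}

Our last result concerns operators which are exponentially stable in the sense of
\cite[Definition~1.2]{ABP}. Slow switching produces $N$ eigenvalues near zero, so no
rate of convergence to equilibrium can be uniform in $\bm M$. There is no further
obstruction.

\begin{theorem}\label{T6}
Let $\bm c=0$, and let $P_t$ be the transition semigroup of $(X,S)$. Suppose that
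$\bV\in\Sobl^{2,d}(\Rd\times\cS)$ satisfies
\begin{equation*}
\bV\ge1\,,\qquad\bA\bV\,\le\,\kappa_0\mathbf 1_{B_\rho\times\cS}-\kappa_1\bV
\end{equation*}
for some $\kappa_0,\kappa_1,\rho>0$, and let $\norm{\bm f}_{\bV}\df\sup|\bm f|/\bV$.
There are $C,\gamma>0$, depending only on $d$, $\Lambda$, $\beta$, $N$, $\kappa_0$,
$\kappa_1$ and $\rho$, and linear operators $\Pi_t$ of rank at most $N$, such that
\begin{equation*}
\norm{P_t\bm f-\Pi_t\bm f}_{\bV}\,\le\,C\E^{-\gamma t}\norm{\bm f}_{\bV}\,,\qquad t\ge0\,.
\end{equation*}
In particular, on this weighted space $P_1$ has at most $N$ eigenvalues of modulus
greater than $\E^{-\gamma}$, counted with algebraic multiplicity.
\end{theorem}

We now compare these results with earlier work. For self-adjoint scalar operators,
comparisons of the first eigenvalue with the torsion function are in
\cite{vdBC09,ADFJM}, the localization to balls is due to Lieb \cite{Lieb83}, and
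Theorem~\ref{T4}\,(a) corresponds to the bound of Li and Yau \cite{LY83}. Scalar
resolvent estimates in the supremum norm go back to Stewart \cite{Ste74}; see also
\cite{AS14}. For systems with unbounded matrix potentials, analyticity in $L^p$ is known
when the numerical range of the potential lies in a sector, and it can fail otherwise
\cite{KLMR}. Rate matrices need not satisfy such a condition, even for $N=2$. We know of
no earlier version of Theorems~\ref{T1} and~\ref{T3}--\ref{T6} for arbitrary couplings.

The main new tool is Lemma~\ref{L1}. It uses the contact map of Krylov \cite{Kr76} and
Tso \cite{Tso85} and the sliding paraboloids of Savin \cite{Sav07}, but applies them to
an artificial one-parameter family of solutions of elliptic inequalities. The coupling
has a favorable sign at contact points, and the factor $N$ counts the components lying
above a point. The proof of Theorem~\ref{T4} adapts the trace argument of Li \cite{Li80}
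and the Fej\'er kernel method for power sums \cite[Chapter~5]{Mon94}. The last two
theorems combine a pigeonhole argument with the cancellation in determinants used by
Karlin and McGregor \cite{KM59}, and with the weighted norms of Hairer and Mattingly
\cite{HM11}. We make no claim of optimality for the dependence on $N$ of $C_2$, $\alpha$,
$\gamma$, or the constant in Theorem~\ref{T3}\,(b).

\subsection{Notation}

The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. We write $|D|$ for
Lebesgue measure. Points of $\Rd\times\cS$ are denoted by $z=(x,k)$, and
$\bm u(z)=u_k(x)$. Inequalities, products and absolute values are taken pointwise on
$\Rd\times\cS$, and $\norm{\cdot}_\infty$ is the essential supremum over both variables.
Equations hold almost everywhere. A \emph{solution} belongs to $\Sobl^{2,p}$, or to the
corresponding parabolic space, for all $p<\infty$. Finally,
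$Q_r\df(-10r,10r)^d\times(0,10r^2]$, and $\mathcal M^+(H)$ and $\mathcal M^-(H)$ are the
maximum and the minimum of $\Tr(aH)$ over $\Lambda^{-1}I\le a\le\Lambda I$.

\section{Proofs of main results}

Theorems~\ref{T1} and~\ref{T3} both follow from one lemma, whose setting is as follows.
Let $\kappa>0$ satisfy $\kappa\ge\beta^2$, put $R=\frac12\kappa^{-1/2}$, and let
$\Omega$ be a nonempty open subset of a ball $B_{3R}(x_0)$. Let $J$ be a compact
interval and
\begin{equation*}
u_k(x,t)\,=\,g(t)\,v_k(x)+\tilde g(t)\,\tilde v_k(x)\,,\qquad
(x,k,t)\in\bar\Omega\times\cS\times J\,,
\end{equation*}
where $g,\tilde g$ are smooth and
$\bm v,\tilde{\bm v}\in C(\bar\Omega\times\cS)\cap\Sobl^{2,p}(\Omega\times\cS)$, $p>d+1$,
all being real valued. The operator $\bA$ acts with $t$ fixed. Define
\begin{equation*}
H(y,t)\,\df\,\max_{(x,k)\in\bar\Omega\times\cS}
\Bigl(u_k(x,t)-\frac\kappa2|x-y|^2\Bigr)\,,\qquad(y,t)\in\Rd\times J\,.
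\end{equation*}

\begin{lemma}\label{L1}
Let $\sigma\ge0$, $\delta,\ell>0$, and put $q_k\df\partial_tu_k+\sigma$. Assume the
following.
\begin{itemize}
\item[(i)] $\bm u\le1$ everywhere, and $\bm u\le0$ for
$x\in\partial\Omega\cap B_{3R}(x_0)$.
\item[(ii)] For each $y\in B_R(x_0)$ there are $s_y<t_y$ in $J$ with
\begin{equation*}
H(y,t_y)\ge\tfrac12+\delta\,,\qquad H(y,t_y)+\sigma t_y\ge H(y,s_y)+\sigma s_y+\delta\,.
\end{equation*}
\item[(iii)] $(\bA\bm u)_k\ge-2\kappa$ almost everywhere on
$\{u_k>\frac12,\ q_k\ge0\}$, for each $k$.
\item[(iv)] For each $k$ and almost every $x\in\Omega$ we have
$\int_{\Gamma(x,k)}q_k(x,t)\,\D t\le\ell$, where
\begin{equation*}
\Gamma(x,k)\,\df\,\bigl\{t\in J\colon u_k(x,t)>\tfrac12,\ q_k(x,t)\ge0,\
(\bA\bm u)_k(x,t)\le(d\Lambda+1)\kappa\bigr\}\,.
\end{equation*}
\end{itemize}
Then $\delta\le(12\Lambda^2)^dN\ell$.
\end{lemma}

\begin{proof}
On $\Omega\times\operatorname{int}J$ define
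\begin{equation*}
Y_k\,\df\,x-\frac{\nabla u_k}\kappa\,,\qquad
\Theta_k\,\df\,\Bigl(Y_k,\ u_k-\frac{|\nabla u_k|^2}{2\kappa}+\sigma t\Bigr)
\in\mathbb R^{d+1}\,,
\end{equation*}
and let $E_k$ be the set of $(x,t)$ at which
\begin{equation}\label{EL1A}
u_k-\frac{|\nabla u_k|^2}{2\kappa}\,=\,H(Y_k,t)\,>\,\frac12
\qquad\text{and}\qquad q_k\ge0\,.
\end{equation}
All these functions are continuous, so $E_k$ and $\Theta_k(E_k)$ are countable unions
of compact sets.

\noindent{\bf Step 1.} We claim that
\begin{equation}\label{EL1B}
\sum_{k\in\cS}|\Theta_k(E_k)|\,\ge\,\delta\,|B_R|\,.
\end{equation}
Fix $y\in B_R(x_0)$, put $h_y=H(y,t_y)+\sigma t_y$, and take $h\in(h_y-\delta,h_y)$.
By (ii) there is a first $t\in(s_y,t_y)$ with $H(y,t)+\sigma t=h$, and
$H(y,s)+\sigma s<h$ for $s\in[s_y,t)$. Moreover
$H(y,t)>H(y,t_y)-\delta\ge\frac12$.

Let $(x,k)$ attain the maximum which defines $H(y,t)$. Then $u_k(x,t)>\frac12$, and
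$|x-y|<\kappa^{-1/2}=2R$ because $\bm u\le1$. Thus $x\in B_{3R}(x_0)$, and $x\in\Omega$
by (i). Hence $\nabla u_k(x,t)=\kappa(x-y)$, that is, $Y_k(x,t)=y$. The function
$s\mapsto u_k(x,s)-\frac\kappa2|x-y|^2+\sigma s$ is less than $h$ on $[s_y,t)$ and
equals $h$ at $t$, so $q_k(x,t)\ge0$. We conclude that $(x,t)\in E_k$ and
$\Theta_k(x,t)=(y,h)$. Now \eqref{EL1B} follows from Fubini's theorem.

\noindent{\bf Step 2.} We bound the Jacobian. Let $(x,t)\in E_k$. By \eqref{EL1A}, the
pair $(x,k)$ attains the maximum which defines $H(Y_k(x,t),t)$. Therefore
$u_k(x,t)\ge u_j(x,t)$ for all $j$. Since also $u_k(x,t)>0$, the coupling and potential
terms of $(\bA\bm u)_k$ are nonpositive at this point. By \eqref{EL1A} and (i) we have
$|\nabla u_k|^2\le\kappa$, and so $b_k\cdot\nabla u_k\le\beta\sqrt\kappa\le\kappa$.

For almost every $x$ the gradients $\nabla v_k$ and $\nabla\tilde v_k$ are
differentiable at $x$, with derivatives equal to the weak ones. At such points the
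maximality gives $B\df I-\kappa^{-1}\nabla^2u_k\ge0$. Using (iii), we obtain
\begin{equation*}
-2\kappa\,\le\,(\bA\bm u)_k\,\le\,\kappa\bigl(d\Lambda+1-\Lambda^{-1}\Tr B\bigr)
\qquad\text{a.e.\ on }E_k\,.
\end{equation*}
It follows that $t\in\Gamma(x,k)$ and $\Tr B\le\Lambda(d\Lambda+3)\le4d\Lambda^2$
for almost every $(x,t)\in E_k$. In particular $0\le\det B\le(4\Lambda^2)^d$. Finally,
a row operation gives
\begin{equation*}
\det\nabla_{(x,t)}\Theta_k\,=\,\det\begin{pmatrix}
B&-\kappa^{-1}\nabla\partial_tu_k\\
(\nabla u_k)^{\mathsf T}B&q_k-\kappa^{-1}\nabla u_k\cdot\nabla\partial_tu_k
\end{pmatrix}\,=\,q_k\det B\,.
\end{equation*}

\noindent{\bf Step 3.} A continuous map of class $\Sobl^{1,p}$ in $\mathbb R^{d+1}$,
with $p>d+1$, sends null sets to null sets and satisfies the area formula \cite{MM73}.
Hence, by Step~2 and (iv),
\begin{equation*}
|\Theta_k(E_k)|\,\le\,(4\Lambda^2)^d\int_{E_k}q_k\,\D x\,\D t
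\,\le\,(4\Lambda^2)^d\,\ell\,|B_{3R}|\,.
\end{equation*}
We sum over $k$ and compare with \eqref{EL1B}.
\end{proof}

In the first application the family is obtained by subtracting multiples of a
supersolution from the torsion function.

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Write $T=T(D)$. Constant functions show that $\lambda''(D)\ge0$. If $T<\infty$, interior
estimates show that $\bA\bm w_D=-1$, and for $\varepsilon>0$ we have
\begin{equation}\label{PT1A}
\bA(\bm w_D+\varepsilon)\,\le\,-1\,\le\,-\frac{\bm w_D+\varepsilon}{T+\varepsilon}\,.
\end{equation}
This gives the first inequality in \eqref{ET1}. The second and the third follow from
the definitions.

For the last one, fix a smooth $D'\Subset D$, and let $T'=\max\bm w_{D'}$ be attained
at $(x_0,k_0)$. Put
\begin{equation*}
\kappa=\frac1{T'}+\beta^2+\frac4{r^2}\,,\qquad R=\frac1{2\sqrt\kappa}\le\frac r4\,,
\qquad\Omega=D'\cap B_{3R}(x_0)\,.
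\end{equation*}
Let $0<\lambda<\lambda^*(D\cap B_r(x_0))$; if there is no such $\lambda$, there is
nothing to prove. Take $\bPhi>0$ with $\bA\bPhi\le-\lambda\bPhi$ in $D\cap B_r(x_0)$.
To gain regularity, choose a smooth open set $D''$ with
$\bar\Omega\subset D''\Subset D\cap B_r(x_0)$, and solve $\bA\bm\varphi=-\lambda\bPhi$
in $D''$ with zero boundary values. By Proposition~\ref{PA1}, $0\le\bm\varphi\le\bPhi$.
The scalar strong maximum principle, applied to each component, gives $\bm\varphi>0$
in $D''$.

We apply Lemma~\ref{L1} with $\sigma=0$, $\delta=\frac14$, and
\begin{equation*}
\bm u(\cdot,t)\,=\,\frac{\bm w_{D'}}{T'}+t\bm\varphi\,,\qquad t\in J=[s,0]\,,
\end{equation*}
where $s<0$ is such that $\bm u(\cdot,s)\le0$ on $\bar\Omega\times\cS$. Condition (i)
holds because $\partial\Omega\cap B_{3R}(x_0)\subset\partial D'$. For $y\in B_R(x_0)$ we
have $H(y,s)\le0$ and $H(y,0)\ge1-\frac\kappa2R^2=\frac78$, which gives (ii). Next,
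\begin{equation*}
\bA\bm u\,=\,-\frac1{T'}+\lambda|t|\bPhi\,\ge\,-\kappa+\lambda|t|\bm\varphi\,.
\end{equation*}
This gives (iii), and it shows that
$|t|\varphi_k(x)\le\ell\df(d\Lambda+2)\kappa/\lambda$ for $t\in\Gamma(x,k)$. Since
$q_k=\varphi_k(x)$, condition (iv) holds with this $\ell$. The lemma yields
\begin{equation*}
\lambda\,\le\,4(d\Lambda+2)(12\Lambda^2)^dN\kappa\,\le\,
C_0N\Bigl(\frac1{T'}+\beta^2+\frac1{r^2}\Bigr)\,.
\end{equation*}
So the infimum in \eqref{ET1} is bounded by the right-hand side, and we let $D'$
increase to $D$.

Now suppose that $\lambda^*(D)>C_0N\beta^2$. Letting $r\to\infty$ in \eqref{ET1}, we get
$T\le C_0N/(\lambda^*(D)-C_0N\beta^2)$. Let every component of $\bm g$ equal
$\sqrt{1+|x|^2}$, so that $\bA\bm g\le d\Lambda+\beta$. For $\varepsilon>0$ the function
\begin{equation*}
\bm v\,=\,\bm u-\varepsilon\bm g-\bigl(K+\varepsilon(d\Lambda+\beta)\bigr)\bm w_D\,,
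\end{equation*}
with $\bm u$ as in the statement, satisfies $\bA\bm v\ge0$ and is negative outside a
compact subset of $D$. Hence $\bm v\le0$ by Proposition~\ref{PA1}. Letting
$\varepsilon\to0$ gives $\bm u\le KT$, and \eqref{ET1B} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
Let $D=\Rd\setminus\bar B_\rho$. Since $\lambda^*(D\cap B_r(x))\ge\lambda^*(B_r(x))$,
the hypothesis and \eqref{ET1} give $1/T(D)>\lambda^*\ge0$ for $\rho$ large. Fix
$\varepsilon>0$ with $\mu\df(T(D)+\varepsilon)^{-1}>\lambda^*$. Let $\chi$ be a smooth
function with values in $[0,1]$, equal to $0$ on $B_{\rho+1}$ and to $1$ outside
$B_{\rho+2}$. Put $\bPhi=\chi(\bm w_D+\varepsilon)+1-\chi$. Then $\inf\bPhi>0$, and
$\bA\bPhi$ is locally bounded. By \eqref{PT1A}, there is $K>0$ such that
\begin{equation*}
\bA\bPhi+\mu\bPhi\,\le\,K\mathbf 1_{B_{\rho+2}}\bPhi\quad\text{in }\Rd\times\cS\,.
\end{equation*}
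Thus subtracting $K\mathbf 1_{B_{\rho+2}}$ from $\bm c$ raises the principal eigenvalue
to at least $\mu$. This proves strict monotonicity.

Next let $\lambda<\lambda'<\lambda^*$, and take $\bPsi>0$ with
$\bA\bPsi\le-\lambda'\bPsi$. For a large constant $L$,
\begin{equation*}
(\bA+\lambda)(\bPhi+L\bPsi)\,\le\,
K\mathbf 1_{B_{\rho+2}}\bPhi-L(\lambda'-\lambda)\bPsi\,\le\,0\,.
\end{equation*}
Hence $\lambda''\ge\lambda$, and so $\lambda''=\lambda^*$. The last assertion follows
from Remark~\ref{R1}.
\end{proof}

In the second application of Lemma~\ref{L1} the parameter is a rotation of the complex
plane.

\begin{proof}[\bf Proof of Theorem~\ref{T3}]
Let $\bm F=\zeta\bm U-\bA\bm U$ and $\zeta=\xi+i\tau$. We may assume that $\bm F$ is
bounded, that $\norm{\bm U}_\infty=1$ and, after conjugation, that $\tau\ge0$. By
interior regularity $\bm U\in\Sobl^{2,p}$ for all $p<\infty$. Fix
$\kappa>\norm{\bm F}_\infty+\beta^2$. It suffices to prove that
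$|\zeta|\le C_0N\kappa$, so we may assume that $|\zeta|\ge4\kappa$. Choose $(x_0,k_0)$
with $|U_{k_0}(x_0)|>\frac78$. We apply Lemma~\ref{L1} with
\begin{equation*}
\bm u(\cdot,t)=\re\bigl(\E^{it}\bm U\bigr)\,,\qquad\Omega=D\cap B_{3R}(x_0)\,,\qquad
J=[-1,2\pi]\,,\qquad\sigma=\delta=\frac\kappa{|\zeta|}\le\frac14\,.
\end{equation*}

Condition (i) is clear. For $y\in B_R(x_0)$, let $t_y\in[0,2\pi]$ maximize the
$2\pi$-periodic function $H(y,\cdot)$, and let $s_y=t_y-1$. Then
$H(y,t_y)\ge\frac78-\frac18\ge\frac12+\delta$ and $H(y,t_y)\ge H(y,s_y)$, which gives
(ii). Since $\tau\sigma\le\kappa$, we have
\begin{equation}\label{PT3A}
(\bA\bm u)_k\,=\,\xi u_k+\tau\partial_tu_k-\re\bigl(\E^{it}F_k\bigr)
\,\ge\,\xi u_k+\tau q_k-2\kappa\,.
\end{equation}
This gives (iii).

To check (iv), fix $(x,k)$ for which \eqref{PT3A} holds. On $\Gamma(x,k)$ we have
$0\le q_k\le2\le4u_k$, and therefore
\begin{equation*}
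\tfrac14|\zeta|\,q_k\,\le\,\xi u_k+\tau q_k\,\le\,(d\Lambda+3)\kappa\,.
\end{equation*}
In other words, $0\le q_k\le\bar q\df4(d\Lambda+3)\sigma$ on $\Gamma(x,k)$. The function
$u_k(x,\cdot)$ is a sinusoid of period $2\pi$, so $\{t\in J\colon u_k(x,t)>\frac12\}$
consists of at most two intervals. On each of them $\partial_tq_k=-u_k<-\frac12$.
Changing the variable of integration from $t$ to $q_k$, we get
\begin{equation*}
\int_{\Gamma(x,k)}q_k\,\D t\,\le\,2\int_0^{\bar q}2q\,\D q
\,=\,32(d\Lambda+3)^2\sigma^2\,.
\end{equation*}
Lemma~\ref{L1} now gives $\sigma\le C_0N\sigma^2$, that is, $|\zeta|\le C_0N\kappa$.
This proves \eqref{ET3}.

Part (a) is \eqref{ET3} with $\zeta=-i\im\lambda$. For (b), put $L=C_0N$. The resolvent
of $\bA$ is compact, so by \eqref{ET3} it exists at $i\tau$ for $\tau\ne0$, and its norm
on $L^\infty$ is at most $L/|\tau|$. By a Neumann series its norm is at most $2L/|\tau|$
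on the contour $\zeta=i\tau-|\tau|/(2L)$ and on the horizontal segments joining this
contour to the imaginary axis. Integrating along the contour in
\begin{equation*}
\bA P_t^D\,=\,\frac1{2\pi i}\int\zeta\,\E^{t\zeta}(\zeta-\bA)^{-1}\,\D\zeta\,,
\end{equation*}
we obtain the bound $(4L^2+1)/(\pi t)\le2L^2/t$.
\end{proof}

The remaining proofs use the following elementary observation; compare \cite{BS04}.

\begin{lemma}\label{L2}
If $\bm u$ solves $\partial_t\bm u=\bA\bm u$ in a cylinder, then
$h\df\max\{0,u_1,\dots,u_N\}$ satisfies
$\partial_th\le\mathcal M^+(\nabla^2h)+\beta|\nabla h|$ there in the viscosity sense.
\end{lemma}

\begin{proof}
Locally there is a constant $K\ge|c_k|+\sum_{j\ne k}m_{kj}$, and then
\begin{equation*}
\partial_tu_k\,\le\,\mathcal M^+(\nabla^2u_k)+\beta|\nabla u_k|+K(h-u_k)\,.
\end{equation*}
This holds almost everywhere, and hence in the viscosity sense \cite{CKS00}. Let a test
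function touch $h$ from above at a point. If $h=u_k$ there, it also touches $u_k$ from
above, and the continuous function $K(h-u_k)$ vanishes at that point. Otherwise $h=0$
there, and the test function has a local minimum. In both cases the required inequality
follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T4}]
Write $P_t=P_t^D$, and let $Z(t)$ denote the sum in \eqref{ET4}. Since $P_t$ is a
contraction for the supremum norm, $\re\lambda_n\ge0$ for all $n$.

First we consider (a). Let $\bm f\ge0$ belong to $C_0(D\times\cS)$, and extend
$h(x,s)=\max_k(P_s\bm f)_k(x)$ by zero for $x\notin D$. This function is continuous and
nonnegative, so by Lemma~\ref{L2} it is a subsolution in $\Rd\times(0,\infty)$.
Proposition~\ref{PA3}\,(b), with $10r^2=t$, shows that for all $z\in D\times\cS$
\begin{equation*}
P_{t/2}\bm f(z)\,\le\,\nu(\bm f)\,\df\,C_1\,t^{-1-d/2}
\int_0^t\sum_{k\in\cS}\int_D(P_s\bm f)_k\,\D x\,\D s\,,
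\end{equation*}
where $C_1=C_1(d,\Lambda)$. The functional $\nu$ is a positive measure of mass at most
$C_1N|D|t^{-d/2}$. For complex $\bm f\in C_0(D\times\cS)$ the Cauchy--Schwarz inequality
gives
\begin{equation}\label{PT4A}
|P_{t/2}\bm f(z)|^2\,\le\,P_{t/2}\bigl(|\bm f|^2\bigr)(z)\,\le\,\nu\bigl(|\bm f|^2\bigr)\,.
\end{equation}
Let $\mathcal X$ be a finite sum of generalized eigenspaces of $\bA$. Then $P_{t/2}$ is a
bijection of $\mathcal X$, so $\mathcal X\subset C_0(D\times\cS)$, and by \eqref{PT4A}
the inner product of $L^2(\nu)$ is definite on $\mathcal X$. If $\{\bm e^j\}$ is an
orthonormal basis, \eqref{PT4A} says that $\sum_j|P_{t/2}\bm e^j(z)|^2\le1$ for every $z$.
Integrating against $\nu$, we see that the squared Hilbert--Schmidt norm of $P_{t/2}$ on
$\mathcal X$ is at most $C_1N|D|t^{-d/2}$. By Schur's inequality it dominates the sum of
the squared moduli of the eigenvalues of $P_{t/2}$ on $\mathcal X$. This proves
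\eqref{ET4}. Taking $t=1/\mu$ with $\mu>\re\lambda_n+\beta^2$, we get
$n\le\E C_1N|D|\mu^{d/2}$, which completes (a).

Next we consider (b). Let $\beta^2t\le1$, and let $B\subset D$ be a ball of radius
$\sqrt t$ and center $x_B$. Let every component of $\bm\chi$ equal $s^2$, where
$s=1-|x-x_B|^2/t$. The coupling annihilates $\bm\chi$, and so in $B$
\begin{equation*}
t\,\bA\bm\chi\,\ge\,8\Lambda^{-1}(1-s)-4(d\Lambda+1)s-s^2\,\ge\,-C_3\bm\chi
\end{equation*}
for some $C_3=C_3(d,\Lambda)$. Hence $P_t^B\bm\chi\ge\E^{-C_3}\bm\chi$, and the spectral
radius $\varrho$ of $P^B_t$ lies in $[\E^{-C_3},1]$. By the Krein--Rutman theorem
$\varrho$ is an eigenvalue. Write the nonzero eigenvalues of $P_t^B$ as $\varrho\mu_n$,
with $\mu_1=1$ and $|\mu_n|\le1$. By (a),
\begin{equation*}
\sum_n|\mu_n|\,\le\,A\,\df\,\E^{C_3}C_1N|B_1|\,.
\end{equation*}
Let $m=\lceil2A\rceil+2$ and $F(\mu)=\sum_{j=1}^m\bigl(1-\frac j{m+1}\bigr)\mu^j$. The
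harmonic function $1+2\re F$ equals $1$ at the origin, and on the unit circle it is the
Fej\'er kernel, which is nonnegative. Harnack's inequality in the disc gives
$\re F(\mu)\ge-|\mu|$ for $|\mu|\le1$. Since $F(1)=m/2$, we obtain from
Proposition~\ref{PA2} that
\begin{equation*}
\sum_{j=1}^m\Bigl(1-\frac j{m+1}\Bigr)\varrho^{-j}\Tr P^B_{jt}
\,=\,\sum_n\re F(\mu_n)\,\ge\,\frac m2-A\,\ge\,1\,.
\end{equation*}
The traces are nonnegative, and therefore $\sum_{j=1}^m\Tr P^B_{jt}\ge\E^{-C_3m}$.

There are $t_0,\varepsilon_0>0$, depending only on $D$ and $\beta$, such that
$\beta^2t_0\le1$ and, for $t\le t_0$, the set $D$ contains at least
$\varepsilon_0t^{-d/2}$ disjoint balls of radius $\sqrt t$. We sum over these balls and
use $\Tr P_{jt}\le Z(t)$ and \eqref{EA2}. This gives $Z(t)\ge2\varepsilon t^{-d/2}$ for
$t\le t_0$, where $2\varepsilon=\varepsilon_0m^{-1}\E^{-C_3m}$. By (a), for a large
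$K=K(d,\Lambda,\beta,N,D)$ we then have
\begin{equation*}
\#\{n\colon\re\lambda_n\le K/t\}\,\ge\,Z(t)-\E^{-K/2}Z(t/2)\,\ge\,\varepsilon t^{-d/2}\,,
\qquad t\le t_0\,.
\end{equation*}
Choosing $t=\min\{t_0,(\varepsilon/n)^{2/d}\}$, we see that $\lambda_n$ exists and that
$\re\lambda_n\le K\max\{t_0^{-1},\varepsilon^{-2/d}\}\,n^{2/d}$.
Theorem~\ref{T3}\,(a) bounds the imaginary part.
\end{proof}

We need three lemmas for Theorems~\ref{T5} and~\ref{T6}. The first says that $N+1$
starting points cannot lead to $N+1$ mutually exclusive outcomes, each with probability
close to one.

\begin{lemma}\label{L3}
There is $\eta\in(0,1)$, depending only on $d$, $\Lambda$, $N$ and an upper bound for
$\beta r$, with the following property. If $\bm v^0,\dots,\bm v^N$ are nonnegative
solutions of $\partial_t\bm v=\bA\bm v$ in $Q_r$ with $\sum_i\bm v^i\le1$, then
$\bm v^i(\cdot,10r^2)\le1-\eta$ on $B_r\times\cS$ for some $i$.
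\end{lemma}

\begin{proof}
By Lemma~\ref{L2}, Proposition~\ref{PA3}\,(a) applies to $h^i\df1-\max_kv^i_k$. If the
conclusion fails, then $\inf_{B_r}h^i(\cdot,10r^2)<\eta$ for every $i$. By Chebyshev's
inequality, each set $\{h^i\ge\frac12\}$ then occupies at most a fraction $(2C\eta)^q$
of $(-r,r)^d\times(0,r^2/2]$. Choose $\eta$ with $(N+1)(2C\eta)^q<1$. There is then a
point $(x,t)$ at which $h^i<\frac12$ for all $i$. So for each of the $N+1$ indices $i$
there is $k_i\in\cS$ with $v^i_{k_i}(x,t)>\frac12$. Two of the $k_i$ coincide, and this
contradicts $\sum_i\bm v^i\le1$.
\end{proof}

\begin{lemma}\label{L4}
Let $\omega_0,\dots,\omega_N$ be nonnegative Borel measures of mass at most $1$ on a
closed set $E\subset\Rd\times\cS$, and let $\eta\in(0,1)$. Suppose that
$\min_i\omega_i(g_i)\le1-\eta$ for all nonnegative $g_0,\dots,g_N\in C_c(E)$ with
$\sum_ig_i\le1$. Put $\theta=\eta/(N+1)$ and $\omega=\omega_0\otimes\dots\otimes\omega_N$.
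Then there is a measure $\pi$ of mass at most $1-\theta^2$, with $0\le\pi\le\omega$, such
that $\pi(F)=\omega(F)$ for every antisymmetric $F\in L^1(\omega)$.
\end{lemma}

\begin{proof}
If some $\omega_i$ has mass at most $1-\theta$, take $\pi=\omega$. Assume that this is
not the case. Partition $E$ into Borel sets $E_0,\dots,E_N$ so that on $E_i$ the density
of $\omega_i$ with respect to $\sum_j\omega_j$ is the largest. Then
$\omega_i(E_j)\le(\omega_i\wedge\omega_j)(E)$ for $j\ne i$.

There is an $i$ with $\omega_i(E_i)\le1-\eta$. Indeed, otherwise each $E_i$ contains a
compact set of $\omega_i$-measure greater than $1-\eta$, and cutoff functions of these
sets with disjoint supports violate the hypothesis. For this $i$ we have
$\sum_{j\ne i}\omega_i(E_j)\ge\eta-\theta=N\theta$. So $\nu\df\omega_i\wedge\omega_j$
has mass at least $\theta$ for some $j\ne i$. Define $\pi$ by replacing the factor
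$\omega_i\otimes\omega_j$ of $\omega$ with $\omega_i\otimes\omega_j-\nu\otimes\nu$.
The measure $\omega-\pi$ is invariant under the exchange of the variables $i$ and $j$,
and so it annihilates antisymmetric functions.
\end{proof}

The third lemma is the classical interpolation at points of nearly maximal determinant.

\begin{lemma}\label{L5}
Let $S$ be a bounded linear map from a normed space $\mathcal X$ to the bounded
functions on a set $Z$, and let $\varepsilon>0$. Suppose that
$|\det[Sf^i(z_j)]_{i,j=0}^N|\le\varepsilon^{N+1}$ whenever $\norm{f^i}\le1$ and
$z_j\in Z$. Then there are $n\in\{0,\dots,N\}$, $z_1,\dots,z_n\in Z$ and
$\phi^1,\dots,\phi^n\in S(\mathcal X)$, with $|\phi^l|\le2$, such that
\begin{equation*}
\sup_Z\,\Bigl|Sf-\sum_{l=1}^nSf(z_l)\,\phi^l\Bigr|\,\le\,2\varepsilon\norm f\,,
\qquad f\in\mathcal X\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Delta_n$ be the supremum of the absolute values of the analogous $n\times n$
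determinants, with $\Delta_0=1$. Let $n$ be the largest element of $\{0,\dots,N\}$ with
$\Delta_n\ge\varepsilon^n$. Then $\Delta_{n+1}\le\varepsilon\Delta_n$. If $n=0$ we are
done. Otherwise choose $f^1,\dots,f^n$ in the unit ball and $z_1,\dots,z_n$ whose
determinant $\Delta$ satisfies $|\Delta|\ge\Delta_n/2$. Let $\phi^l$ be the element of
the span of the $Sf^i$ with $\phi^l(z_j)=\delta_{lj}$. By Cramer's rule
$|\phi^l|\le\Delta_n/|\Delta|\le2$. The determinant obtained by adjoining $f$ and $z$
equals $\bigl(Sf(z)-\sum_lSf(z_l)\phi^l(z)\bigr)\Delta$, and its absolute value is at
most $\Delta_{n+1}\norm f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T5}]
Let $\bm u^0,\dots,\bm u^N$ be bounded solutions in $B_R$. Put
\begin{equation*}
F(z_0,\dots,z_N)=\det\bigl[\bm u^i(z_j)\bigr]\,,\qquad
\delta(r)=\sup_{(B_r\times\cS)^{N+1}}|F|\,,\qquad L=10\sqrt d\,.
\end{equation*}
Suppose that $Lr<R$, and fix $z_0,\dots,z_N\in B_r\times\cS$. By Proposition~\ref{PA1},
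the value at $z_j$ of the solution of the Dirichlet problem in $B_{Lr}$ is the integral
of its boundary data against a nonnegative measure $\omega_j$ of mass at most $1$. Since
$(-10r,10r)^d\subset B_{Lr}$, we may apply Lemma~\ref{L3} to time-independent solutions.
It shows that these measures satisfy the hypothesis of Lemma~\ref{L4} with
$\eta=\eta(d,\Lambda,N)$. By the multilinearity of the determinant,
\begin{equation*}
F(z_0,\dots,z_N)\,=\,\omega(F)\,=\,\pi(F)\,.
\end{equation*}
Hence $\delta(r)\le(1-\theta^2)\,\delta(Lr)$. Define $\alpha$ by
$L^{-(N+1)\alpha}=1-\theta^2$. Iterating, we obtain
\begin{equation}\label{PT5A}
\delta(r)\,\le\,(N+1)!\,\Bigl(\frac{Lr}R\Bigr)^{(N+1)\alpha}
\prod_{i=0}^N\,\sup_{B_R\times\cS}|\bm u^i|\,,\qquad0<r<R\,.
\end{equation}
Part (a) follows from Lemma~\ref{L5}, with $S$ the restriction to $B_r\times\cS$ and
$\varepsilon=(N+1)(Lr/R)^\alpha$. Under the hypotheses of (b) we let $R\to\infty$ in
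\eqref{PT5A} and find that $F\equiv0$. This means that $\bm u^0,\dots,\bm u^N$ are
linearly dependent.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T6}]
All constants below depend only on the quantities listed in the statement. Put
$K=\kappa_0/\kappa_1$, $\vartheta=\E^{-\kappa_1}$ and $L=(2N+3)K/(1-\vartheta)$. By the
It\^o--Krylov formula and Fatou's lemma,
\begin{equation}\label{PT6A}
1\,\le\,P_t\bV\,\le\,\E^{-\kappa_1t}\bV
+K\sup_{s\le t}P_s\mathbf 1_{B_\rho\times\cS}\,.
\end{equation}
The function $\bm\psi$ with components $\exp(-\sqrt{1+|x|^2})$ satisfies
$\bA\bm\psi\le(\Lambda+\beta)\bm\psi$. So the supremum in \eqref{PT6A} is at most
$\exp(1+\rho+(\Lambda+\beta)t-|x|)$. Choosing $t$ with $\E^{-\kappa_1t}L\le\frac12$, we
find a constant $r\ge1$ such that $\{\bV\le L\}\subset B_r\times\cS$.

Let $P=P_{10r^2}$, so that $P\bV\le\vartheta\bV+K$. For $0<\varepsilon\le1/L$ put
$\bm W=1+\varepsilon\bV$. Then
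\begin{equation}\label{PT6B}
\frac{P\bm W}{\bm W}\,\le\,1-\varepsilon\,\frac{(1-\vartheta)\bV-K}{1+\varepsilon\bV}
\,\le\,\begin{cases}1+\varepsilon K&\text{everywhere},\\
1-(N+1)\varepsilon K&\text{on }\{\bV>L\}.\end{cases}
\end{equation}
Let $F$ be an antisymmetric Borel function on $(\Rd\times\cS)^{N+1}$ with
$|F|\le W\df\bm W\otimes\dots\otimes\bm W$. Fix $z=(z_0,\dots,z_N)$, and let $\omega$ be
the product of the probability measures $\omega_j=P(z_j,\cdot)$. If $\bV(z_j)>L$ for
some $j$, then \eqref{PT6B} gives
\begin{equation*}
|\omega(F)|\,\le\,\omega(W)\,\le\,\E^{-\varepsilon K}W(z)\,.
\end{equation*}
Otherwise all $z_j$ lie in $B_r\times\cS$. For nonnegative $\bm g\in C_c(\Rd\times\cS)$
the function $P_t\bm g$ is the increasing limit of $P_t^{B_n}\bm g$, and so it solves the
parabolic system. By Lemma~\ref{L3} we may therefore apply Lemma~\ref{L4}, with a
constant $\theta$ which does not depend on $\varepsilon$. Since $W\ge1$ and $\omega-\pi$
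has mass at least $\theta^2$,
\begin{equation*}
|\omega(F)|\,\le\,\pi(W)\,\le\,\omega(W)-\theta^2
\,\le\,\bigl(1+\varepsilon(L+K)\bigr)^{N+1}-\theta^2\,.
\end{equation*}
Fix $\varepsilon$ so small that the last expression is at most $1-\theta^2/2$. In both
cases $|\omega(F)|\le\varrho W(z)$, where
$\varrho=\max\{\E^{-\varepsilon K},1-\theta^2/2\}<1$.

If $F=\det[\bm f^i(z_j)]$, then $\omega(F)=\det[P\bm f^i(z_j)]$. By induction,
\begin{equation*}
\Bigl|\det\Bigl[\frac{P^n\bm f^i(z_j)}{\bm W(z_j)}\Bigr]\Bigr|\,\le\,(N+1)!\,\varrho^n
\qquad\text{whenever }|\bm f^i|\le\bm W\,.
\end{equation*}
We apply Lemma~\ref{L5} to $S\bm f=P^n\bm f/\bm W$ and use
$\varepsilon\bV\le\bm W\le(1+\varepsilon)\bV$. It follows that $P^n$ is within
$C\varrho^{n/(N+1)}$ of an operator of rank at most $N$, in the operator norm induced by
$\norm\cdot_{\bV}$. For $t=10r^2n+s$ with $0\le s<10r^2$ we compose with $P_s$, whose
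norm is at most $1+K$ by \eqref{PT6A}. This proves the estimate, with
$\gamma=|\log\varrho|/(10r^2(N+1))$.

Finally, suppose that $P_1$ has a complex invariant subspace of dimension $N+1$ on which
all its eigenvalues have modulus greater than $\E^{-\gamma}$. On this subspace
$\norm{P_n\bm f}_{\bV}\ge c\,\E^{-\gamma'n}\norm{\bm f}_{\bV}$ for some $c>0$ and
$\gamma'<\gamma$. The subspace contains a nonzero element of the kernel of $\Pi_n$, and
this contradicts the estimate for large $n$.
\end{proof}

\appendix
\section{Auxiliary results in bounded domains}\label{App}

We record the standard facts used above. In the first two propositions $D$ is a bounded
open set with smooth boundary. The first one follows from the maximum principle in
\cite{Sir09} and the scalar $L^p$ theory \cite[Chapter~9]{GT}; see also
\cite[Lemma~2.1]{ABP}.

\begin{proposition}\label{PA1}
If $\bm u\in\Sobl^{2,d}(D\times\cS)\cap C(\bar D\times\cS)$ and $\bA\bm u\ge0$, then
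$\bm u\le\max_{\partial D\times\cS}\bm u^+$. For bounded $\bm f$ and continuous $\bm g$,
the problem $\bA\bm u=\bm f$ in $D$, $\bm u=\bm g$ on $\partial D$, has a unique solution
in this class, and it belongs to $\Sobl^{2,p}(D\times\cS)$ for all $p<\infty$.
\end{proposition}

\begin{proposition}\label{PA2}
For $1<p<\infty$, the operator $\bA$ with domain $W^{2,p}\cap W^{1,p}_0$ has compact
resolvent and generates an analytic semigroup $P_t^D$ on $L^p(D\times\cS)$, consistently
in $p$. For $t>0$ the operator $P^D_t$ maps $L^2$ to $C_0(D\times\cS)$, preserves
positivity, and satisfies $P_t^D1\le1$. It is of trace class on $L^2$, and
$\Tr P_t^D=\sum_n\E^{-t\lambda_n}\ge0$. If $D_1,\dots,D_m$ are disjoint smooth open
subsets of $D$, then
\begin{equation}\label{EA2}
\Tr P_t^D\,\ge\,\sum_{j=1}^m\Tr P_t^{D_j}\,.
\end{equation}
\end{proposition}

\begin{proof}
The operator $\bA$ is a lower order perturbation of a diagonal one. So generation and
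smoothing follow from the scalar theory \cite[Chapter~3]{Lun95} and the Sobolev
embedding. Let $\mu>0$. By Proposition~\ref{PA1}, applied with $\bm c-\mu$, the operator
$\mu(\mu-\bA)^{-1}$ is positive, maps $1$ to a function bounded by $1$, and increases
with the domain. These properties pass to $P_t^D$ by Euler's formula.

Since $P_t^D$ maps $L^2$ to $L^\infty$, it is a Hilbert--Schmidt operator. Its kernel
$p_t^D$ is nonnegative and increases with $D$. Hence $P^D_t=(P^D_{t/2})^2$ is of trace
class, and
\begin{equation*}
\Tr P_t^D\,=\,\iint p^D_{t/2}(z,z')\,p^D_{t/2}(z',z)\,\D z\,\D z'\,.
\end{equation*}
This gives the sign of the trace and \eqref{EA2}. The expression through the
eigenvalues is Lidskii's theorem.
\end{proof}

The last statement consists of the weak Harnack inequality and the local maximum
principle of Krylov and Safonov, in their form for viscosity solutions; see
\cite{Wang92} and \cite[Sections~3 and~4]{KST19}.

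\begin{proposition}\label{PA3}
There are $q,C>0$, depending only on $d$, $\Lambda$ and an upper bound for $\beta r$,
such that the following hold for every continuous $h\ge0$ on $Q_r$.
\begin{itemize}
\item[(a)] If $\partial_th\ge\mathcal M^-(\nabla^2h)-\beta|\nabla h|$ in the viscosity
sense, and $Q'=(-r,r)^d\times(0,r^2/2]$, then
\begin{equation*}
\Bigl(\frac1{|Q'|}\int_{Q'}h^q\Bigr)^{1/q}\,\le\,C\inf_{B_r}h(\cdot,10r^2)\,.
\end{equation*}
\item[(b)] If $\partial_th\le\mathcal M^+(\nabla^2h)+\beta|\nabla h|$ in the viscosity
sense, then $h(0,5r^2)\le Cr^{-d-2}\int_{Q_r}h$.
\end{itemize}
\end{proposition}

\end{document}
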